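\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Act}{\mathcal{A}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\Pfin}{\mathcal{P}_\omega}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}

\title{Graded Monads and the Existence of Expressive Graded Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graded monads describe process equivalences of different granularity over
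different types of systems, and they come with invariant modal logics, called
graded logics. Dorsch, Milius and Schr\"oder gave a sufficient condition for
such a logic to be expressive, and asked whether an expressive logic always
exists. We strengthen their theorem and settle their question. The answer is
negative in general. It is positive for all depth-1 graded monads with depth-0
part $T$ precisely when every $T$-algebra with at least two elements maps
homomorphically into $T1$. For finitary theories and a prescribed algebra of
truth values, we obtain a second exact condition, in terms of pure
homomorphisms. On labelled transition systems, we show that trace equivalence
modulo a closure operator on actions is characterized by a compositional modal
logic with finitely many truth values, graded or not and with modalities of any
arities, if and only if the closed sets form a distributive lattice. Finally,
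it is undecidable whether a finite graded theory has an expressive two-valued
graded logic.
\end{abstract}

\section{Introduction}

A process equivalence is commonly accompanied by a modal logic whose formulae
separate exactly the inequivalent states. On labelled transition systems, such
logics are known along the linear time -- branching time
spectrum~\cite{Glabbeek01}. At the branching-time end, their existence is a
general fact: coalgebras for any finitary set functor have an expressive
two-valued modal logic, provided that modalities may take several
arguments~\cite{Schroder08}.

\emph{Graded semantics}~\cite{MPS15} covers coarser equivalences by means of
algebraic theories whose operations carry a depth. The operations of depth~0
form a monad~$T$, such as finite powerset in the case of traces. A \emph{graded
logic} takes its truth values in a $T$-algebra~$\Omega$ and is invariant by
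construction. The main theorem of Dorsch, Milius and Schr\"oder~\cite{DMS19}
states that a graded logic is also expressive if it is \emph{depth-0
separating} and \emph{depth-1 separating}. They leave open whether an expressive
logic always exists~\cite[Section~7]{DMS19}.

The aim of this paper is to determine when the separation hypotheses can be
dispensed with, and what happens otherwise. Our results are the following.
\begin{itemize}
\item We give a criterion that is necessary and sufficient for expressiveness
  in the presence of propositional variables (Theorem~\ref{thm:criterion}). It
  contains the theorem of~\cite{DMS19}, and it applies to finite theories for
  which no logic at all satisfies the hypotheses of that theorem
  (Corollary~\ref{cor:strict}).
\item We solve the existence problem. We characterize the pairs $(T,\Omega)$
  for which every finitary semantics over~$T$ has an expressive $\Omega$-valued
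  logic (Theorem~\ref{thm:fixed}), and the monads~$T$ for which every semantics
  over~$T$ has some expressive logic (Theorem~\ref{thm:free}). We also
  characterize the individual finitary semantics that have one
  (Proposition~\ref{prop:single}).
\item We prove a dichotomy for trace semantics modulo a closure operator on
  actions (Theorem~\ref{thm:dichotomy}). It yields a graded equivalence on
  transition systems with three actions that \emph{no} compositional modal logic
  with finitely many truth values characterizes.
\item We show that the existence of an expressive two-valued graded logic is
  undecidable for finite theories over $T=\Pfin$
  (Theorem~\ref{thm:undecidable}).
\end{itemize}
All proofs are given in the appendix.

\paragraph{Related Work}
The criterion of~\cite{DMS19} generalizes the coalgebraic Hennessy-Milner
theorem~\cite{Pattinson04,Schroder08}. It has been carried over to behavioural
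preorders~\cite{FMS21} and to quantale-valued distances, where expressive logics
are obtained for Eilenberg-Moore semantics under mild
conditions~\cite{ForsterEA24}. Di Lavore, Forster and Rom\'an~\cite{DFR26} give
expressiveness criteria for continuous-time systems. These are sufficient
conditions. Beohar et al.~\cite{BeoharEA24} prove a variant of depth-1
separation equivalent to a compatibility property, which is in turn sufficient
for a fixpoint characterization of logical distance.

The closest work is by Forster et al.~\cite{ForsterEA25}. They observe that the
inductive hypothesis behind depth-1 separation may need strengthening, and make
it a parameter of their criterion. Theorem~\ref{thm:criterion} follows this idea,
with an invariant that turns out to be necessary as well. They also show that
probabilistic metric trace distance has no characteristic logic with
\emph{unary} modalities. Our impossibility result concerns an equivalence and
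finitely many truth values, and it covers all arities. It does not decide their
question on higher arities for that distance.

We borrow three ingredients from other areas. Pure homomorphisms are a standard
notion of algebra and category theory~\cite{AR94}. The role of distributivity in
Theorem~\ref{thm:dichotomy} is suggested by Gr\"atzer and Wehrung's theorem that
tensoring with a semilattice preserves embeddings iff the semilattice is
distributive~\cite{GW99}. The encoding of grammars by Horn rules in
Theorem~\ref{thm:undecidable} follows Shmueli~\cite{Shmueli93}.

\section{Preliminaries: Graded Semantics and Graded Logics}\label{sec:prelim}

We recall the setting of~\cite{MPS15,DMS19}, over the category of sets. A
\emph{depth-1 graded theory}, briefly a \emph{theory}, has operations of depth
$0$ or~$1$. Variables have depth~$0$, and an operation of depth~$d$ applied to
terms of a common depth~$n$ yields a term of depth $n+d$. In particular, a
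constant of depth~$d$ has every depth $\ge d$. Each equation of the theory is
stated at depth $0$ or~$1$, between terms of that depth. The induced graded
monad has as $M_nX$ the depth-$n$ terms over~$X$ modulo the equations derivable
at depth~$n$; these are required to form a set. The theory is \emph{finitary} if
all arities are finite. It is \emph{over}~$T$ if $M_0$ is the monad~$T$.
\emph{Algebra} and \emph{homomorphism} always refer to~$T$. We assume
$M_11\neq\emptyset$, since otherwise all coalgebras considered below are empty.

For an algebra~$A$, let $FA$ be the algebra generated by the expressions
$\sigma(\vec a)$, with $\sigma$ a depth-1 operation and $\vec a$ a tuple in~$A$,
subject to all instances over~$A$ of the depth-1 equations. Thus $(A,FA)$ is the
canonical $M_1$-algebra over~$A$, and $F$ is the functor on algebras called
$\overline M_1$ in~\cite{FordEA22}. It preserves surjections and non-emptiness.
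The algebras $B_n=M_n1$ satisfy
\[
  B_0=T1,\qquad B_{n+1}\cong FB_n
\]
by~\cite[Lemma~5.3, Corollary~5.4]{DMS19}. We write $\star$ for the generator
of~$B_0$.

A \emph{graded semantics} for a set functor~$G$ consists of a theory and a
natural transformation $\alpha\colon G\to M_1$. Composing with the quotient map
$M_1A\to FA$ gives maps $\bar\alpha\colon GA\to FA$, natural in the algebra~$A$.
A coalgebra $\gamma\colon X\to GX$ induces maps $\gamma_n\colon X\to B_n$ by
\[
  \gamma_0(x)=\star,\qquad \gamma_{n+1}=\bar\alpha\cdot G\gamma_n\cdot\gamma .
\]
States are \emph{graded equivalent} if they have the same image in every~$B_n$.

\begin{definition}[Graded logics]
A \emph{graded logic} consists of a non-empty algebra~$\Omega$ of truth values,
a set of \emph{truth constants} $c\in\Omega$, a set of \emph{propositional
operators}, which are homomorphisms $p\colon\Omega^k\to\Omega$, and a set of
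\emph{modalities}, which are homomorphisms $L\colon F(\Omega^k)\to\Omega$
($0\le k<\omega$). Formulae are formed like terms: truth constants have
depth~$0$ only, propositional operators preserve depth, and modalities raise it
by one. A formula~$\phi$ of depth~$n$ denotes a homomorphism
$\Sem\phi\colon B_n\to\Omega$, where $\Sem c(\star)=c$ and
\[
  \Sem{p(\phi_1,\dots,\phi_k)}=p\cdot\langle\Sem{\phi_1},\dots,\Sem{\phi_k}\rangle,
  \qquad
  \Sem{L(\phi_1,\dots,\phi_k)}=L\cdot F\langle\Sem{\phi_1},\dots,\Sem{\phi_k}\rangle .
\]
Its value at a state~$x$ is $\Sem\phi(\gamma_n(x))$. The logic is
\emph{expressive} if any two inequivalent states differ on some formula. The
\emph{full logic} over~$\Omega$ has all possible constants, operators and
modalities.
\end{definition}

A graded logic is \emph{depth-0 separating} if the maps $\Sem c$ are jointly
injective. It is \emph{depth-1 separating} if for every algebra~$A$ and every
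jointly injective set~$\FA$ of homomorphisms $A\to\Omega$ that is closed under
the propositional operators, the maps $L\cdot F\langle f_1,\dots,f_k\rangle$
with $f_i\in\FA$ are jointly injective. The two conditions together imply
expressiveness~\cite[Theorem~6.2]{DMS19}.

\section{Expressiveness}\label{sec:expr}

Depth-1 separation quantifies over all algebras and all jointly injective
families. It therefore fails as soon as $F$ destroys the injectivity of some
family, even one that the logic never produces. Our criterion refers only to
$B_0$ and the finite powers of~$\Omega$.

An \emph{open formula in $k$ variables} is formed like a formula, with variables
$v_1,\dots,v_k$ in place of truth constants. If it has depth~$n$, it denotes a
homomorphism $F^n(\Omega^k)\to\Omega$, the variables being read as projections.
Open formulae of depth~$1$ are \emph{one-step formulae}. For a set~$\FA$ of
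homomorphisms $A\to\Omega$, let $\FA^\times$ be the set of all tuples
$\langle f_1,\dots,f_k\rangle\colon A\to\Omega^k$ with $k\ge0$ and $f_i\in\FA$.

\begin{definition}
The set $\FA$ is \emph{stably injective} if for each $n\ge0$, the maps $F^nf$
with $f\in\FA^\times$ are jointly injective. A graded logic is \emph{uniformly
expressive} if for all $n$ and~$k$, the formulae of depth~$n$ are jointly
injective on~$B_n$, and the open formulae of depth~$n$ in $k$ variables are
jointly injective on $F^n(\Omega^k)$.
\end{definition}

Uniformly expressive logics are clearly expressive.

\begin{theorem}[Expressiveness]\label{thm:criterion}
A graded logic is uniformly expressive if and only if
\begin{itemize}
\item[\textup{(S0)}] the truth constants are stably injective on $B_0$, and
\item[\textup{(S1)}] for each~$k$, the one-step formulae in $k$ variables are
  stably injective on $F(\Omega^k)$.
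\end{itemize}
Every logic that is depth-0 and depth-1 separating satisfies \textup{(S0)} and
\textup{(S1)}.
\end{theorem}

Stable injectivity can often be verified without looking at~$F$. For
finitary~$T$, a \emph{pp-formula} has the form
$\chi(\vec x)=\exists\vec y.\,\bigwedge_{i=1}^l s_i(\vec x,\vec y)=t_i(\vec x,\vec y)$
with $T$-terms $s_i,t_i$. Homomorphisms preserve the truth of pp-formulae.

\begin{definition}[Local purity]
A homomorphism $f\colon A\to B$ is \emph{pure at} a finite tuple~$\vec a$ if
every pp-formula that holds of $f(\vec a)$ in~$B$ holds of~$\vec a$ in~$A$. A
set~$\FA$ of homomorphisms $A\to\Omega$ is \emph{locally pure} if for every
finite tuple~$\vec a$ in~$A$, some member of $\FA^\times$ is pure at~$\vec a$.
\end{definition}

For instance, $f$ is pure at~$\vec a$ if some homomorphism $B\to A$ sends
$f(\vec a)$ back to~$\vec a$.

\begin{lemma}\label{lem:pure}
For a finitary theory, locally pure sets are stably injective.
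\end{lemma}

\begin{example}
Let $T$ be the identity monad and $\Omega=2$. On a non-empty set, every jointly
injective family is locally pure. So for a finitary functor~$G$ and $M_n=G^n$,
it suffices that the one-step formulae separate the elements of each $G(2^k)$.
This is the coalgebraic Hennessy-Milner theorem.
\end{example}

\section{Existence of Expressive Logics}\label{sec:existence}

We first prescribe the truth values, as one does in the branching-time setting.
Local purity is then exactly what is needed.

\begin{theorem}[Prescribed truth values]\label{thm:fixed}
Let $T$ be a finitary monad and $\Omega$ a non-empty $T$-algebra. The following
are equivalent.
\begin{enumerate}
\item Every finitary graded semantics over~$T$ has an expressive graded logic
  with truth values in~$\Omega$.
\item For every algebra~$A$ with at least two elements, the set of all
  homomorphisms $A\to\Omega$ is locally pure.
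\end{enumerate}
\end{theorem}

\begin{example}\label{ex:fixed}
\begin{enumerate}
\item Condition~2 holds for sets with $\Omega=2$, for vector spaces over a
  field~$K$ with $\Omega=K$, and for Boolean algebras with $\Omega=2$. In each
  case, a finite tuple in~$A$ lies in a retract of~$A$ that is also a retract of
  some~$\Omega^k$: take a finite non-empty subset, the linear span, or the
  generated subalgebra. The first case is the finitary existence theorem
  of~\cite{Schroder08}. In the other two, we obtain expressive logics whatever
  the depth-1 equations are.
\item Condition~2 fails for convex algebras with $\Omega=[0,1]$. The algebra
  $\{0,1\}$ in which all proper convex combinations of $0$ and~$1$ equal~$1$ has
  only constant homomorphisms into $[0,1]$.
\item It fails for join semilattices and every finite~$\Omega$, by
  Theorem~\ref{thm:dichotomy} below.
\end{enumerate}
\end{example}

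Next, we allow $\Omega$ to depend on the semantics, and drop finitarity.

\begin{theorem}[Arbitrary truth values]\label{thm:free}
For a monad~$T$ on sets, the following are equivalent.
\begin{enumerate}
\item Every graded semantics over~$T$ has an expressive graded logic.
\item Every algebra with at least two elements has a homomorphism into~$T1$.
\end{enumerate}
In this case, one truth constant and one unary modality always suffice.
\end{theorem}

\begin{example}\label{ex:free}
\begin{enumerate}
\item Condition~2 holds whenever $T1$ has a one-element subalgebra. This covers
  the identity, powerset and distribution monads, and hence all semantics
  treated in~\cite{DMS19}.
\item It fails for sets with an involution~$s$, and there is a finite
  counterexample. Add depth-1 constants $c,g,h$ and a binary depth-1
  operation~$e$, subject to
  \[
    s(c)=c,\qquad g=e(x,x),\qquad h=e(x,s(x)).
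  \]
  Then $g=h$ in $FA$ iff $s$ has a fixed point in~$A$. There is none in
  $B_0=\{\star,s(\star)\}$, so for the constant functor $GX=\{g,h\}$, two states
  with outputs $g$ and~$h$ are inequivalent. However, any modality~$L$ provides
  a fixed point $L(c)\in\Omega$. Then $g=h$ in every $F(\Omega^k)$, and no
  formula separates the two states.
\end{enumerate}
\end{example}

In the last example, the equation $g=h$ becomes derivable once depths are
ignored. This is the only obstruction. For a finitary theory, let $U$ be the
free model on one generator of the ordinary theory obtained by forgetting all
depths, and let $j_n\colon B_n\to U$ send each term to itself.

\begin{proposition}\label{prop:single}
A finitary graded semantics has an expressive graded logic if and only if any
two states that have the same image under $j_n\cdot\gamma_n$ for all~$n$ are
graded equivalent.
\end{proposition}

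\section{A Dichotomy for Trace Semantics}\label{sec:traces}

Over $T=\Pfin$, Theorem~\ref{thm:free} always provides an expressive logic, but
in general with infinitely many truth values. We now show that this cannot be
avoided, even by leaving the class of graded logics.

Fix a finite non-empty set~$\Act$ of actions, and let $G=\Pfin(\Act\times-)$.
Let $S$ be a family of subsets of~$\Act$ that contains $\emptyset$ and~$\Act$
and is closed under intersections. It is a lattice, and we write $\cl$ for its
closure operator. The theory of \emph{$S$-traces} has the join semilattice
operations $+,0$ at depth~$0$, and for each $a\in\Act$ a unary depth-1
operation~$a$ that preserves $+$ and~$0$. In addition, it has the equations
\begin{equation}\label{eq:closure}
  a(x)\le\textstyle\sum_{b\in I}b(x)\qquad(I\subseteq\Act,\ a\in\cl(I)),
\end{equation}
where $s\le t$ abbreviates $s+t=t$. The transformation~$\alpha$ sends a set of
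pairs $(a,x)$ to the sum of the terms $a(x)$.

Call $C\subseteq\Act^n$ \emph{closed} if each of its \emph{sections}
$\{a\mid uav\in C\}$, for $|u|+|v|=n-1$, belongs to~$S$. Two states are graded
equivalent, written~$\approx_S$, iff for each~$n$, their sets of traces of
length~$n$ have the same closure (Appendix~\ref{app:traces}).

\begin{example}\label{ex:three}
If $S$ is the full powerset, then $\approx_S$ is trace equivalence. If
$\Act=\{a,b,c\}$ and $S$ consists of $\emptyset$, $\Act$ and the singletons, then
\eqref{eq:closure} amounts to
\[
  a(x)+b(x)=a(x)+c(x)=b(x)+c(x).
\]
An observer who sees two traces that differ in exactly one position may thus
infer the third such trace. This lattice is not distributive.
\end{example}

\begin{definition}[Compositional logics]
A \emph{compositional logic} consists of a set~$\Omega$, truth constants
in~$\Omega$, propositional operators given by arbitrary maps
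$\Omega^k\to\Omega$, and modalities given by arbitrary maps
$L\colon G(\Omega^k)\to\Omega$. Formulae are formed as before. They are evaluated
directly at states, the value of $L(\phi_1,\dots,\phi_k)$ at~$x$ being
\[
  L\bigl(\{(a,(\phi_1(y),\dots,\phi_k(y)))\mid x\xrightarrow{a}y\}\bigr).
\]
The logic \emph{characterizes} $\approx_S$ if states agree on all formulae
exactly when they are $\approx_S$-equivalent.
\end{definition}

There may be infinitely many operators and modalities, of unbounded arities.
Graded logics are compositional, with modalities $L\cdot\bar\alpha$. Logics
without a restriction to uniform depth are included as well, by treating truth
constants as nullary operators.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
The following are equivalent.
\begin{enumerate}
\item The lattice $S$ is distributive.
\item Some two-valued graded logic for $S$-traces is depth-0 and depth-1
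  separating.
\item Some compositional logic with finitely many truth values
  characterizes~$\approx_S$.
\end{enumerate}
\end{theorem}

The main work lies in showing that 3 implies~1, since nothing is known about the
modalities except that all formulae built from them are invariant. We start from
closed sets that are too wide for a given number of truth values. The
\emph{rows} of $C\subseteq\Act^{2n}$ are the sets $C_u=\{v\in\Act^n\mid uv\in C\}$
for $u\in\Act^n$.

\begin{lemma}\label{lem:wide}
Suppose that $S$ is not distributive. For every~$r$, there are $n\ge1$, a closed
set $C\subseteq\Act^{2n}$ with more than~$r$ distinct rows, and a word
$p\in\Act^{2n}\setminus C$ that lies in every closed proper superset of~$C$.
\end{lemma}

A formula with $r$ truth values confuses two rows of~$C$, but a modality can
consult many formulae at once. We therefore place many copies of~$C$ side by
side, and replace the arguments of the modalities by formulae that look at
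independent copies. Rows can then be confused in each copy separately, which
produces a formula that separates two equivalent states.

\begin{corollary}\label{cor:strict}
If $S$ is not distributive, then no graded logic for $S$-traces, over any
algebra of truth values, is depth-0 and depth-1 separating. Nevertheless, some
graded logic satisfies \textup{(S0)} and \textup{(S1)}.
\end{corollary}

\section{Undecidability}\label{sec:undec}

For $S$-traces, the existence of an expressive two-valued logic can be read off
from the theory. No such test is available for general theories over~$\Pfin$.
Consider a theory that extends the theory of join semilattices by finitely many
finitary depth-1 operations and finitely many depth-1 equations. Let $\Sigma X$
be the set of expressions $\sigma(\vec x)$, with $\sigma$ of depth~$1$ and
$\vec x$ in~$X$. The \emph{standard semantics} of the theory has
$G=\Pfin\Sigma$, and $\alpha$ takes sums.

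\begin{theorem}\label{thm:undecidable}
It is undecidable whether the standard semantics of such a theory has an
expressive graded logic with $\Omega=2$.
\end{theorem}

\section{Conclusion and Future Work}

Expressive graded logics do not always exist. We have identified the depth-0
monads, and the algebras of truth values, that guarantee their existence, and
have given an expressiveness criterion that strictly extends depth-1 separation.
For labelled transition systems, finitely many truth values can be insufficient
for any compositional logic.

All results are over the category of sets. It would be interesting to find the
counterpart of local purity over posets and metric spaces. The method behind
Theorem~\ref{thm:dichotomy} may also bear on the question of Forster et
al.~\cite{ForsterEA25} about modalities of higher arity, but it uses finiteness
of~$\Omega$ throughout, and we leave that question open.

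\appendix
\section{Omitted Proofs and Details}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $\theta$ be an open formula of depth~$n$, and let $\phi_1,\dots,\phi_l$ be
(open) formulae of a common depth. Induction on~$\theta$ gives
\begin{equation}\label{eq:subst}
  \Sem{\theta[\phi_1,\dots,\phi_l]}
  =\Sem\theta\cdot F^n\langle\Sem{\phi_1},\dots,\Sem{\phi_l}\rangle .
\end{equation}

\emph{`If':} We show by induction on~$m$ that the set $\FA_m$ of denotations of
depth-$m$ formulae is stably injective. For $m=0$, this is (S0). For the step,
let $s\neq t$ in $F^nB_{m+1}=F^{n+1}B_m$. By the inductive hypothesis, there is
$f\colon B_m\to\Omega^k$ in $\FA_m^\times$ such that $F^{n+1}f$ separates $s$
and~$t$. By (S1), there is a tuple $g\colon F(\Omega^k)\to\Omega^l$ of one-step
formulae such that $F^ng$ separates their images. So $F^n(g\cdot Ff)$ separates
$s$ and~$t$, and $g\cdot Ff\in\FA_{m+1}^\times$ by~\eqref{eq:subst}. The same
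induction works for open formulae. Its base case holds because the identity
of~$\Omega^k$ is a tuple of projections.

\emph{`Only if':} A formula of depth~$n$ arises from an open formula of
depth~$n$ by substituting truth constants. By~\eqref{eq:subst}, it factors
through $F^nf$ for a tuple~$f$ of truth constants, which gives (S0). Likewise,
an open formula of depth $n+1$ arises from one of depth~$n$ by substituting
one-step formulae, which gives (S1).

Finally, let the logic be depth-0 and depth-1 separating. We argue as
in~\cite{DMS19}. The formulae of depth~$0$ are jointly injective on~$B_0$, the
open ones are jointly injective on~$\Omega^k$, and the (open) formulae of any
given depth are closed under the propositional operators. Induction on the
depth, using depth-1 separation, yields uniform expressiveness. \qed

\subsection{Proof of Lemma~\ref{lem:pure}}

Let $\FA$ be locally pure on~$A$. Two elements of $F^nA$ can be written as
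$s(\vec a)$ and $t(\vec a)$, for depth-$n$ terms $s,t$ and a finite
tuple~$\vec a$. Choose $f\colon A\to\Omega^k$ in $\FA^\times$ that is pure
at~$\vec a$, and suppose that $F^nf$ identifies the two elements.

Since the theory is finitary, $F^n$ preserves filtered colimits, and $\Omega^k$
is a filtered colimit of finitely presented algebras. Hence there are a finitely
presented algebra~$C$, a tuple~$\vec c$ in~$C$ with $s(\vec c)=t(\vec c)$ in
$F^nC$, and a homomorphism $C\to\Omega^k$ that maps $\vec c$ to $f(\vec a)$. The
statement `some homomorphism from~$C$ maps $\vec c$ to~$\vec x$' is expressed by
a pp-formula, obtained by quantifying over the generators of~$C$. By purity,
there is thus a homomorphism $g\colon C\to A$ with $g(\vec c)=\vec a$. Applying
$F^ng$ gives $s(\vec a)=t(\vec a)$. \qed

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{app:fixed}

\emph{$2\Rightarrow1$:} In the full logic, the truth constants denote all
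homomorphisms $B_0\to\Omega$, and the one-step formulae $L(v_1,\dots,v_k)$ denote
all homomorphisms $F(\Omega^k)\to\Omega$. The domains are non-empty. If a domain
has at least two elements, the family is locally pure by assumption. If it has
one element, the empty tuple is an isomorphism, so the family is again locally
pure. Now apply Lemma~\ref{lem:pure} and Theorem~\ref{thm:criterion}.

\emph{$1\Rightarrow2$:} Suppose that $A$ has at least two elements and that no
homomorphism $A\to\Omega^k$, for any~$k$, is pure at $\vec a=(a_1,\dots,a_m)$.
By extending the tuple, we can assume $a_1\neq a_2$. Let $\CX$ be the set of
pp-formulae in $x_1,\dots,x_m$ that fail at~$\vec a$. It contains $x_1=x_2$.
Extend the theory of~$T$ by the following depth-1 operations and equations:
\begin{itemize}
\item a constant for each element of~$A$, with the operation tables of~$A$ as
  equations;
\item two $m$-ary operations $g$ and~$h$;
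\item for each $\chi=\exists\vec y.\,\vec s(\vec x,\vec y)=\vec t(\vec x,\vec y)$
  in~$\CX$, an operation $e_\chi$ with
  \[
    g(\vec x)=e_\chi(\vec x,\vec y,\vec s(\vec x,\vec y)),\qquad
    h(\vec x)=e_\chi(\vec x,\vec y,\vec t(\vec x,\vec y)).
  \]
\end{itemize}
For an algebra~$D$, the last equations merely identify generators. So $FD$ is
the coproduct of~$A$ and the free algebra on the set $E_D$ of classes of
generators with head $g$, $h$ or~$e_\chi$. Every map $E_D\to A$ extends, together
with $\id_A$, to a homomorphism $FD\to A$. Hence the injection
$\iota\colon A\to FD$ has a left inverse, and distinct members of~$E_D$ remain
distinct in~$FD$.

A generator $e_\chi(\vec d,\vec d',\vec d'')$ is directly identified with
$g(\vec d)$ if $\vec d''=\vec s(\vec d,\vec d')$, with $h(\vec d)$ if
$\vec d''=\vec t(\vec d,\vec d')$, and with nothing else. Therefore
\begin{equation}\label{eq:test}
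  g(\vec d)=h(\vec d)\text{ in }FD
  \quad\Longleftrightarrow\quad
  \text{some $\chi\in\CX$ holds of $\vec d$ in $D$.}
\end{equation}

Let $GX=A+X^m+X^m$, with $\alpha$ mapping the three summands to the constants,
to~$g$ and to~$h$, respectively. Consider the coalgebra on $A+\{x_g,x_h\}$ that
sends each $b\in A$ to~$b$ in the first summand, and sends $x_g$ and~$x_h$ to the
tuple of states~$\vec a$ in the second and third summand, respectively. For
$n\ge1$, the restriction of $\gamma_n$ to~$A$ is the homomorphism
$\iota\colon A\to B_n$. Moreover,
\[
  \gamma_{n+1}(x_g)=g(\gamma_n(\vec a)),\qquad
  \gamma_{n+1}(x_h)=h(\gamma_n(\vec a))\qquad(n\ge0).
\]
As $\iota$ has a left inverse, no $\chi\in\CX$ holds of $\iota(\vec a)$ in~$B_1$.
By~\eqref{eq:test}, $\gamma_2$ separates $x_g$ and~$x_h$.

Now consider a formula $L(\phi_1,\dots,\phi_k)$ of depth $n+1$, and put
$f=\langle\Sem{\phi_1},\dots,\Sem{\phi_k}\rangle$ and
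$\vec d=f(\gamma_n(\vec a))$. Its values at the two states are $L(g(\vec d))$ and
$L(h(\vec d))$. If $n=0$, then $d_1=d_2$. If $n\ge1$, then $f\cdot\iota$ is not
pure at~$\vec a$. In both cases some $\chi\in\CX$ holds of~$\vec d$, so the
values agree by~\eqref{eq:test}. Every formula is a propositional combination of
such formulae or of truth constants, so no formula separates $x_g$ and~$x_h$.
\qed

\subsection{Proof of Theorem~\ref{thm:free}}

\emph{$2\Rightarrow1$:} Suppose first that $B_1$ is a singleton. A singleton
algebra is a quotient of~$B_0$, and $F$ preserves surjections, so all $B_n$ with
$n\ge1$ are singletons. Then all states are equivalent, and every logic is
expressive.

Otherwise, there is a homomorphism $r\colon B_1\to B_0$. Put
$\Omega=\prod_nB_n$, with projections~$\pi_n$. Choose $c\in\Omega$ with
$\pi_0(c)=\star$, and define $L\colon F\Omega\to\Omega$ by
\[
  \pi_0\cdot L=r\cdot F\pi_0,\qquad \pi_{n+1}\cdot L=F\pi_n .
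\]
Then $\pi_0\cdot\Sem c=\id$ and
$\pi_{n+1}\cdot\Sem{L^{n+1}c}=F(\pi_n\cdot\Sem{L^nc})$. By induction,
$\pi_n\cdot\Sem{L^nc}=\id_{B_n}$, so $\Sem{L^nc}$ is injective.

\emph{$1\Rightarrow2$:} Let $\xi\colon TC\to C$ be an algebra with at least two
elements and no homomorphism into~$T1$. Extend the theory of~$T$ by depth-1
constants for the elements of~$C$, subject to the operation tables of~$C$, by
two further depth-1 constants $g,h$, and by a depth-1 operation~$e$ of arity
$C+TC$. For variables $\vec x=(x_c)_{c\in C}$, impose
\[
  g=e\bigl(\vec x,(t(\vec x))_{t\in TC}\bigr),\qquad
  h=e\bigl(\vec x,(x_{\xi(t)})_{t\in TC}\bigr).
\]
As in Appendix~\ref{app:fixed}, $FD$ is the coproduct of~$C$ and a free algebra.
We have $g=h$ in~$FD$ iff some $\vec d\in D^C$ satisfies
$t(\vec d)=d_{\xi(t)}$ for all $t\in TC$, that is, iff there is a homomorphism
$C\to D$.

Take $GX=\{g,h\}$, and two states with outputs $g$ and~$h$. They are
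inequivalent because $g\neq h$ in $B_1=F(T1)$. Any modality
$L\colon F(\Omega^k)\to\Omega$ restricts to a homomorphism $C\to\Omega$, which
yields one into~$\Omega^k$. So $g=h$ in $F(\Omega^k)$, and no formula separates
the two states. \qed

\subsection{Proof of Proposition~\ref{prop:single}}

The models of the ungraded theory are the algebras~$W$ equipped with a
homomorphism $FW\to W$. If $u\colon FU\to U$ is the structure of~$U$, then
$j_{n+1}=u\cdot Fj_n$.

\emph{`If':} Take $\Omega=U$, the generator as truth constant~$c$, and the
modality $L=u$. Then $\Sem{L^nc}=j_n$.

\emph{`Only if':} Take an expressive logic. If it has no formula beginning with
a modality, then it separates no states, so all states are equivalent and the
condition holds. Otherwise, let $\Phi$ consist of the truth constants and the
formulae beginning with a modality, each tagged with its depth, and put
$W=\Omega^\Phi$. Every formula~$\phi$ is a propositional combination of members
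of~$\Phi$. Let $\pi_\phi\colon W\to\Omega$ be the same combination of
projections.

Define $w\colon FW\to W$ as follows. Its component at $L(\phi_1,\dots,\phi_k)$ is
$L\cdot F\langle\pi_{\phi_1},\dots,\pi_{\phi_k}\rangle$, and its component at a
truth constant is a copy of any one of these. Let $h\colon U\to W$ be a morphism
of models that sends the generator to an element whose component at each truth
constant~$c$ is~$c$. We claim that $\pi_\phi\cdot h\cdot j_n=\Sem\phi$ for
every~$\phi$ of depth~$n$. This is clear for truth constants, and it is preserved
by propositional operators. For $\phi=L(\phi_1,\dots,\phi_k)$ of depth $n+1$,
\[
  \pi_\phi\cdot h\cdot j_{n+1}=\pi_\phi\cdot w\cdot F(h\cdot j_n)
  =L\cdot F\langle\pi_{\phi_i}\cdot h\cdot j_n\rangle_{i\le k}=\Sem\phi .
\]
So states that agree under all $j_n\cdot\gamma_n$ agree on all formulae, and are
therefore equivalent. \qed

\subsection{Details for Section~\ref{sec:traces}}\label{app:traces}

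Fixing some of the letters in a closed set leaves a closed set in the remaining
positions. Closed sets are stable under intersection, so we have closure
operators~$\cl$ on all~$\Act^n$.

A depth-$n$ term in one variable is provably equal to a sum of words of
length~$n$, and \eqref{eq:closure} allows us to add all words in the closure.
Conversely, the closed sets form a model of the theory, with
$C+C'=\cl(C\cup C')$ and $a(C)=\cl(aC)$; here we use
$\cl(a\,\cl(C))=\cl(aC)$. So $B_n$ is the semilattice of closed subsets
of~$\Act^n$, and $\gamma_n(x)$ is the closure of the set of length-$n$ traces
of~$x$.

An \emph{$h$-tree} is a finite labelled tree whose maximal paths all have
length~$h$. Its \emph{trace set} is the set of its traces of length~$h$. If
$C\subseteq\Act^i$ is closed, then so is $C\Act^{h-i}$. Hence the closure of the
trace set determines the closures of the sets of shorter traces. It follows that
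\emph{two $h$-trees are equivalent iff their trace sets have the same closure}.

\subsubsection*{Proof of Lemma~\ref{lem:wide}}

A non-distributive lattice contains a diamond or a pentagon as a
sublattice~\cite{DP02}. So $S$ has a sublattice $\{D_0,\dots,D_4\}$ with
\[
  D_1\cap D_3=D_2\cap D_3=D_0,\qquad D_1\vee D_3=D_2\vee D_3=D_4,\qquad
  D_2\not\subseteq D_1,
\]
on which the involution~$\theta$ that swaps $D_0$ with~$D_4$ and $D_1$
with~$D_2$ is order-reversing. Put
$C^0=\bigcup_iD_i\,\theta(D_i)\subseteq\Act^2$. This relation is symmetric. Its
section at a letter~$a$ is empty if $a\notin D_4$. Otherwise it is $\theta(D)$,
for the least member~$D$ of the sublattice that contains~$a$. So $C^0$ is closed.
Pick $e\in D_2\setminus D_1$. Then $e\notin D_3$, so the section at~$e$ is~$D_1$,
and $ee\notin C^0$.

Let $C^1\supseteq C^0$ be a maximal closed set with $ee\notin C^1$, and let $Y$
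be its complement. We claim that $Y$ is not a rectangle $IJ$. Otherwise
$e\in I\cap J$, and the complements of $I$ and~$J$ belong to~$S$, being sections
of~$C^1$ at~$e$. From $D_1D_2\cup D_2D_1\subseteq C^1$ and $e\in D_2$, we get
that $D_1$ is disjoint from both $I$ and~$J$. From $D_3D_3\subseteq C^1$, we get
that $D_3$ is disjoint from one of them. The complement of that one then contains
$D_1\vee D_3\ni e$, a contradiction. Thus $Y$ has at least two distinct non-empty
rows.

Choose $n\ge1$ with $2^n>r$, and put $p=e^{2n}$ and
\[
  C=\{u_1\cdots u_nv_1\cdots v_n\mid u_iv_i\in C^1\text{ for some }i\}.
\]
Each section of~$C$ is either~$\Act$ or a section of~$C^1$, so $C$ is closed, and
$p\notin C$. The complement of the row $C_u$ is the product
$Y_{u_1}\cdots Y_{u_n}$ of rows of~$Y$. So $C$ has at least $2^n$ distinct rows.

Finally, let $Z\supseteq C$ be closed with $p\notin Z$. Consider a word
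outside~$Z$ that has~$e$ in positions $i$ and $n+i$. Fixing its other letters
in~$Z$ leaves a closed subset of~$\Act^2$ that contains~$C^1$ but not~$ee$, and
hence equals~$C^1$. So replacing these two letters by any pair in~$Y$ gives
another word outside~$Z$. Starting from~$p$ and doing this for $i=1,\dots,n$, we
reach every word outside~$C$. Hence $Z=C$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:dichotomy}}

\emph{$1\Rightarrow2$:} Let $J$ range over the join-irreducible elements of~$S$,
and choose $a_J$ with $\cl\{a_J\}=J$. By~\eqref{eq:closure}, we have
$a(x)=\sum_{J\subseteq\cl\{a\}}a_J(x)$ in~$FA$, and $a_J(x)\le a_{J'}(x)$ for
$J\subseteq J'$. So every element of~$FA$ can be written as $\sum_Ja_J(x_J)$,
with $x_J\ge x_{J'}$ whenever $J\subseteq J'$.

Define $\Diamond_J\colon F2\to2$ by sending $a(t)$ to~$t$ if
$J\subseteq\cl\{a\}$, and to~$\bot$ otherwise. This respects~\eqref{eq:closure}
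because join-irreducible elements of a distributive lattice are join-prime. For
a homomorphism $f\colon A\to2$, the map $\Diamond_J\cdot Ff$ sends the above
element to $f(x_J)$. Distinct elements of~$FA$ differ in some coefficient~$x_J$,
so the modalities~$\Diamond_J$ are depth-1 separating. The truth constant~$\top$
gives depth-0 separation.

\emph{$2\Rightarrow3$:} Such a logic is invariant, and it is expressive by
Theorem~\ref{thm:criterion}.

\emph{$3\Rightarrow1$:} Suppose that $S$ is not distributive and that a
compositional logic with $r$ truth values characterizes~$\approx_S$. Take $n$,
$C$ and $p=u_0v_0$ from Lemma~\ref{lem:wide}, where $u_0,v_0\in\Act^n$. Put
\[
  q=r^{2^{|\Act|^n}},\qquad s=|\Act|\cdot2^{|\Act|^n},\qquad
  K=|\Act|\cdot r^{r^s}.
\]
Choose $m\ge1$ so large that, for $l=n+2m$, $h=n+l$ and $N=2^m$,
\begin{equation}\label{eq:large}
  N\ge(h+2)\cdot2^q\cdot(2qK+1)\cdot q .
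\end{equation}

\medskip\noindent\textbf{Step 1: Trees.}
For non-empty $W\subseteq\Act^l$, all $l$-trees with trace set~$W$ are
equivalent, so a formula~$\psi$ has the same value $\psi(W)$ on all of them.

Let $\CW=(\CW_u)_{u\in\Act^n}$ be a family of non-empty collections of such
sets~$W$. We define an $h$-tree $t(\CW)$. Its top part has the nodes
$u\in\Act^{<n}$, with transitions $u\xrightarrow{a}ua$. If $|ua|=n$, then $u$ has,
for each $W\in\CW_{ua}$, an $a$-transition to an $l$-tree with trace set~$W$. The
trace set of $t(\CW)$ is $\bigcup_u\bigcup_{W\in\CW_u}uW$.

The \emph{level-$i$ subformulae} of a formula are the arguments of those
occurrences of modalities that lie in the scope of exactly $i-1$ other
modalities. Let $\phi$ have depth~$d$ and level-$n$ subformulae
$\psi_1,\dots,\psi_k$. By compositionality, we have:
\begin{itemize}
\item[$(*)$] The value of $\phi$ at $t(\CW)$ is a function of the sets
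  $\{(\psi_1(W),\dots,\psi_k(W))\mid W\in\CW_u\}$, $u\in\Act^n$. This function
  does not change if the $\psi_i$ are replaced by other formulae of depth $d-n$.
\end{itemize}

\medskip\noindent\textbf{Step 2: Many copies of $C$.}
Choose $D\in S$ other than $\emptyset$ and~$\Act$, and letters $a_0\in D$ and
$a_1\notin D$. Enumerate $\{a_0a_1,a_1a_0\}^m$ as $w_1,\dots,w_N$. Let
$H_j\subseteq\Act^{2m}$ consist of the words that have a letter from~$D$ in some
position where $w_j$ has~$a_1$. Then $H_j$ is closed, and $w_i\in H_j$ iff
$i\neq j$. For $V\subseteq\Act^n$, put
\[
  W_j(V)=Vw_j\cup\textstyle\bigcup_{i\neq j}\Act^nw_i .
\]
Let $t_j=t(\CW)$, where $\CW_u=\{W_j(C_u)\}$. Let $t_j'$ be obtained by adding
$W_j(\{v_0\})$ to~$\CW_{u_0}$. The set $C\Act^{2m}\cup\Act^{2n}H_j$ is closed and
contains the trace set of~$t_j$. It does not contain the trace $pw_j$ of~$t'_j$.
So $t_j$ and~$t_j'$ are inequivalent, and some formula~$\phi_j$, of depth~$d_j$,
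separates them. By~$(*)$, $\phi_j$ has a level-$n$ subformula.

\medskip\noindent\textbf{Step 3: Making the copies look alike.}
A formula of depth greater than~$h$ can be given any larger depth without
changing its values on $h$-trees. Indeed, its truth constants are never
evaluated, so they can be replaced by a formula of the missing depth. If truth
constants occur at all, such a formula is obtained by iterating a modality of
positive arity. We can therefore assume that all $d_j>h$ are equal, so that the
$d_j$ take at most $h+2$ values.

A \emph{pattern} is a map $P\colon\mathcal P(\Act^n)\to\Omega$; there are $q$
patterns. The \emph{pattern of $\psi$ at~$j$} is $V\mapsto\psi(W_j(V))$. Let
$R_j$ be the set of patterns at~$j$ of all formulae of depth $d_j-n$.
By~\eqref{eq:large}, there is a set $J_0$ of at least $(2qK+1)q$ indices on which
$d_j$ and $R_j$ take constant values $d$ and~$R$.

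\medskip\noindent\textbf{Step 4: Each pattern is realized locally.}
We claim that for $j\in J_0$ and $P\in R$, there are a formula $\psi_{j,P}$ of
depth $d-n$ and a non-empty set $E_{j,P}$ of at most~$K$ indices other than~$j$
such that, for all $V$ and~$W$,
\begin{equation}\label{eq:local}
  Vw_j\cup\textstyle\bigcup_{i\in E_{j,P}}\Act^nw_i\ \subseteq\ W\ \subseteq\ W_j(V)
  \quad\Longrightarrow\quad \psi_{j,P}(W)=P(V).
\end{equation}
Take $\psi$ of depth $d-n$ with pattern~$P$ at~$j$. Represent each $W_j(V)$ by a
tree whose root has exactly one $a$-successor for each~$a$. As $V$ varies, this
involves at most~$s$ successor trees. Group the level-1 subformulae of~$\psi$ by
their values on these trees, and replace each by a fixed representative of its
group. The resulting formula $\psi_{j,P}$ still has pattern~$P$ at~$j$, and it
has only $k\le r^s$ distinct level-1 subformulae $\chi_1,\dots,\chi_k$.

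Now represent a set~$W$ by the tree that has a separate path for each word.
Give a word $av\in\Act^l$ the \emph{colour} $(a,\chi_1(v),\dots,\chi_k(v))$,
where the $\chi_i$ are evaluated on the path labelled~$v$. There are at most~$K$
colours, and $\psi_{j,P}(W)$ depends only on the set of colours that occur
in~$W$. For each colour that occurs in $\bigcup_{i\neq j}\Act^nw_i$, put one
index~$i$ at which it occurs into $E_{j,P}$. Then every~$W$ as
in~\eqref{eq:local} has the same colours as $W_j(V)$. This proves the claim.

\medskip\noindent\textbf{Step 5: Independent copies.}
Draw an edge from $j\in J_0$ to each member of $J_0\cap\bigcup_{P\in R}E_{j,P}$.
Out-degrees are at most $qK$, so every non-empty induced subgraph has a vertex
with at most $2qK$ neighbours. Greedy selection yields an independent set of size
at least $|J_0|/(2qK+1)\ge q$. Choose distinct members $j(P)$ of this set for
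$P\in R$, let $J$ be the set of these indices, and put $\psi_P=\psi_{j(P),P}$.

For a family $\mathbf V=(V_P)_{P\in R}$ of subsets of~$\Act^n$, define
\[
  W(\mathbf V)=\textstyle\bigcup_{P\in R}V_Pw_{j(P)}\ \cup\ \bigcup_{i\notin J}\Act^nw_i .
\]
Since $E_{j(P),P}$ is disjoint from~$J$, \eqref{eq:local} gives
\begin{equation}\label{eq:indep}
  \psi_P(W(\mathbf V))=P(V_P)\qquad\text{for all $P\in R$ and all $\mathbf V$.}
\end{equation}

\medskip\noindent\textbf{Step 6: A formula that is not invariant.}
Fix $j\in J_0$. In $\phi_j$, replace each level-$n$ subformula by~$\psi_P$, where
$P$ is its pattern at~$j$. This gives a formula~$\phi'$ of the logic. Put
\[
  \CW_u=\{W(\mathbf V)\mid P(V_P)=P(C_u)\text{ for all }P\in R\}.
\]
Let $\CW'$ be obtained by adding to $\CW_{u_0}$ the set $W(\mathbf V)$ with
$V_P=\{v_0\}$ for all~$P$. By $(*)$ and~\eqref{eq:indep}, the values of~$\phi'$
at $t(\CW)$ and $t(\CW')$ are the values of~$\phi_j$ at $t_j$ and~$t_j'$. So
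$\phi'$ separates $t(\CW)$ and $t(\CW')$.

We show that these two trees are equivalent. The trace set of $t(\CW')$ is that
of $t(\CW)$ together with the words $pw_{j(P)}$, $P\in R$. For each~$P$, the
trace set of $t(\CW)$ contains $C^Pw_{j(P)}$, where
\[
  C^P=\{uv\mid v\in V\text{ for some $V$ with }P(V)=P(C_u)\}\supseteq C .
\]
As $C$ has more than~$r$ distinct rows, there are rows $C_u\neq C_{u'}$ with
$P(C_u)=P(C_{u'})$. The rows of~$C^P$ at $u$ and~$u'$ both contain
$C_u\cup C_{u'}$, so $C^P\neq C$. By Lemma~\ref{lem:wide}, $p\in\cl(C^P)$. Hence
$pw_{j(P)}$ lies in the closure of the trace set of $t(\CW)$. Thus
$t(\CW)\approx_St(\CW')$, which contradicts the invariance of~$\phi'$. \qed

\subsubsection*{Proof of Corollary~\ref{cor:strict}}

We use the following observation here and in Appendix~\ref{app:undec}.

\begin{lemma}\label{lem:two}
Let $T=\Pfin$, and let all $B_n$ be finite. If $Fe$ is injective for every
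embedding $e\colon B_n\to2^k$, then the full logic over~$2$ is expressive.
\end{lemma}
\begin{proof}
We show that the formulae of depth~$n$ are jointly injective on~$B_n$. For
$n=0$, use~$\top$. If the claim holds for~$n$, then finitely many formulae form
an embedding $e\colon B_n\to2^k$, and $Fe$ is injective. The homomorphisms
into~$2$ separate the points of any semilattice: if $x\not\le y$, use the map
that sends $z$ to~$\top$ iff $z\not\le y$. So the maps $L\cdot Fe$, for
modalities $L\colon F(2^k)\to2$, are jointly injective.
\end{proof}

Suppose that a logic over~$\Omega$ is depth-0 and depth-1 separating. Then
$\Omega$ has at least two elements, so $2$ embeds into~$\Omega$. Given an
embedding $e\colon B_n\to2^k$, let $\FA$ consist of all composites of~$e$ with
homomorphisms $2^k\to\Omega$. This set is jointly injective and closed under the
propositional operators. All maps $L\cdot F\langle f_1,\dots,f_l\rangle$ with
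$f_i\in\FA$ factor through~$Fe$, so $Fe$ is injective by depth-1 separation. By
Lemma~\ref{lem:two} and Theorem~\ref{thm:dichotomy}, $S$ is distributive.

For the second claim, note that homomorphisms $FA\to A'$ correspond naturally to
homomorphisms from~$A$ into the semilattice of tuples $(y_a)_{a\in\Act}$ in~$A'$
that satisfy $y_a\le\sum_{b\in I}y_b$ whenever $a\in\cl(I)$. So $F$ is a left
adjoint and preserves coproducts. It then also preserves finite products, which
for semilattices coincide with finite coproducts.

Let $\Omega=\coprod_nB_n$. Take the truth constant $\star\in B_0$, and the
inclusion $L\colon F\Omega\cong\coprod_{n\ge1}B_n\to\Omega$ as the modality. Both
$\Sem\star$ and~$L$ have left inverses, which send the remaining summands to~$0$.
So the tuple of one-step formulae $L(v_1),\dots,L(v_k)$, a map
$F(\Omega^k)\cong(F\Omega)^k\to\Omega^k$, has a left inverse too. Functors
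preserve left inverses, whence (S0) and~(S1). \qed

\subsection{Proof of Theorem~\ref{thm:undecidable}}\label{app:undec}

It is undecidable whether $\mathcal L_1\subseteq\mathcal L_2$, for languages
$\mathcal L_1,\mathcal L_2$ given by context-free grammars
$\Gamma_1,\Gamma_2$~\cite{BPS61}. We can assume that the grammars are in Chomsky
normal form and do not generate the empty word. Let $Z_1,Z_2$ be their start
symbols.

The depth-1 operations of our theory are constants $c_1,c_2,c_3$, a ternary
operation~$m$, a binary operation~$e_a$ for each terminal~$a$, a $5$-ary
operation~$P_N$ for each nonterminal of~$\Gamma_1$, and a binary operation~$Q_N$
for each nonterminal of~$\Gamma_2$. A \emph{rule}
$\beta\Leftarrow\beta_1,\dots,\beta_k$ stands for the equation
$\beta\le\beta_1+\dots+\beta_k$. With $\tau=(\tau_1,\tau_2,\tau_3)$ a triple of
variables, the rules are
\begin{align*}
  c_i&\Leftarrow c_j,\ c_k &&\text{for }\{i,j,k\}=\{1,2,3\},\\
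  P_N(\tau,x,y)&\Leftarrow m(\tau_2+\tau_3,\tau_1+\tau_3,\tau_1+\tau_2),\ e_a(x,y)
    &&\text{for $N\to a$ in }\Gamma_1,\\
  P_N(\tau,x,z)&\Leftarrow P_{N'}(\tau,x,y),\ P_{N''}(\tau,y,z)
    &&\text{for $N\to N'N''$ in }\Gamma_1,\\
  Q_N(x,y)&\Leftarrow e_a(x,y) &&\text{for $N\to a$ in }\Gamma_2,\\
  Q_N(x,z)&\Leftarrow Q_{N'}(x,y),\ Q_{N''}(y,z)
    &&\text{for $N\to N'N''$ in }\Gamma_2,\\
  Q_{Z_2}(x,y)&\Leftarrow P_{Z_1}(\tau,x,y).
\end{align*}
Call the elements of $\Sigma A$ \emph{facts} over the semilattice~$A$. Then $FA$
consists of the finite sets of facts, two sets being identified if they have the
same consequences under the rule instances over~$A$. In particular, all $B_n$ are
finite. No rule has an $m$-fact or an $e_a$-fact as its conclusion. We show that
an expressive two-valued graded logic exists iff
$\mathcal L_1\subseteq\mathcal L_2$.

\medskip\noindent\textbf{Inclusion holds.}
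By Lemma~\ref{lem:two}, it suffices to show that $F$ preserves embeddings
$A\subseteq A'$. Let $D$ be a finite set of facts over~$A$, and let $\overline D$
be its set of consequences over~$A$. Let $D'$ consist of the facts
$P_N(\tau,x,y)$ such that $\tau\in(A')^3\setminus A^3$ and the $e_a$-facts in~$D$
contain a path from $x$ to~$y$ whose label is derivable from~$N$ in~$\Gamma_1$.

We check that $\overline D\cup D'$ is closed under the rules over~$A'$. Consider
a rule instance with premises in this set. If it does not involve~$\tau$, or if
$\tau\in A^3$, then its premises are in~$\overline D$ and it is an instance
over~$A$. Its conclusion is then in~$\overline D$. If $\tau\notin A^3$, then the
two rules for~$P_N$ have their conclusion in~$D'$. For the last rule, the premise
provides a path from $x$ to~$y$ in~$D$ with label in
$\mathcal L_1\subseteq\mathcal L_2$, so $Q_{Z_2}(x,y)\in\overline D$.

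As $D'$ contains no facts over~$A$, every fact over~$A$ that follows from~$D$
over~$A'$ already follows over~$A$. So $FA\to FA'$ is injective.

\medskip\noindent\textbf{Inclusion fails.}
Let $w=a_1\cdots a_l\in\mathcal L_1\setminus\mathcal L_2$. We define a coalgebra
with states $k_1,k_2,k_3,z_0,\dots,z_l,x,y$ by
\begin{gather*}
  \gamma(k_i)=\{c_i\},\qquad\gamma(z_0)=\emptyset,\qquad
  \gamma(z_{i+1})=\{e_{a_1}(z_i,z_i)\},\\
  \gamma(x)=\{m(k_1,k_2,k_3)\}\cup\{e_{a_i}(z_{i-1},z_i)\mid1\le i\le l\},\qquad
  \gamma(y)=\gamma(x)\cup\{Q_{Z_2}(z_0,z_l)\}.
\end{gather*}

The states $x$ and~$y$ are inequivalent. Since $e_a$-facts are never derived,
induction on~$i$ shows that $\gamma_n(z_i)\neq\gamma_n(z_j)$ whenever $i<j$ and
$i<n$. Fix $n>l$. In~$B_n$, we have $\gamma_n(k_i)=c_i$, and the only elements
below~$c_i$ are $0$ and~$c_i$. A solution of
\[
  (\tau_2+\tau_3,\ \tau_1+\tau_3,\ \tau_1+\tau_2)=(c_1,c_2,c_3)
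\]
would have each $\tau_i$ below two distinct~$c_j$, and hence equal to~$0$. So
there is no solution, and no $P_N$-fact follows from $\gamma_{n+1}(x)$. The
$e_a$-facts of $\gamma_{n+1}(x)$ form a simple path with label
$w\notin\mathcal L_2$. Hence $Q_{Z_2}(\gamma_n(z_0),\gamma_n(z_l))$ does not
follow either, and $\gamma_{n+1}(x)\neq\gamma_{n+1}(y)$.

No two-valued formula separates $x$ and~$y$. Let $n\ge0$, let $f\colon B_n\to2^k$
be a homomorphism, and put $d_i=f(\gamma_n(k_i))$. Then
$d_1+d_2=d_1+d_3=d_2+d_3$, by the first rule if $n\ge1$, and trivially if $n=0$.
Since $2^k$ is distributive, the triple
$\tau=(d_2\wedge d_3,\ d_1\wedge d_3,\ d_1\wedge d_2)$ satisfies
\[
  (\tau_2+\tau_3,\ \tau_1+\tau_3,\ \tau_1+\tau_2)=(d_1,d_2,d_3).
\]
As $w\in\mathcal L_1$, the fact
$P_{Z_1}(\tau,f\gamma_n(z_0),f\gamma_n(z_l))$ follows from
$Ff(\gamma_{n+1}(x))$, and then so does $Q_{Z_2}(f\gamma_n(z_0),f\gamma_n(z_l))$.
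Thus $Ff$ identifies $\gamma_{n+1}(x)$ and $\gamma_{n+1}(y)$. Every formula
beginning with a modality factors through such a map~$Ff$, so all formulae agree
on $x$ and~$y$. \qed

\end{document}
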